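\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}

\begin{document}

\centerline{\large\bf Superrigidity of Fano direct products by counting jets}
\vspace{0.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short elementary proof of Pukhlikov's theorem that a direct
product of primitive Fano varieties satisfying the conditions ($L$) and
($M$) is birationally superrigid. On every blow up of the product, the
adjoint class of a movable linear system is written down as an explicit
${\mathbb Q}$-divisor. A dimension count in the space of jets, made one
factor at a time, shows that this divisor is effective. The argument uses
neither vanishing theorems nor resolution of singularities, and works in
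any characteristic.
\end{abstract}

\section*{Introduction}

\subsection{Products of Fano varieties}

Varieties are irreducible and defined over an algebraically closed field
$k$. By a {\it primitive Fano variety} we mean a smooth projective variety
$F$ of dimension at least 3 such that $-K_F$ is an ample generator of
$\Pic F$. In [11] Pukhlikov found conditions on such varieties
$F_1,\dots,F_K$ over ${\mathbb C}$ under which
$$
V=F_1\times\dots\times F_K
$$
is birationally superrigid. He deduced that, up to birational
equivalence, the projections are the only fibrations of $V$ into
rationally connected varieties, and that every birational self-map of $V$
is biregular. Our purpose is to give a simpler, self-contained proof of
his superrigidity theorem.

\subsection{Thresholds and superrigidity}

Linear systems are assumed non-empty, and a system and its class are
denoted by the same letter. A system is {\it movable} if its base set has
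codimension at least 2. The actual and virtual {\it thresholds of
canonical adjunction} of a movable system $\Sigma$ on a smooth projective
variety $X$ are
$$
c(\Sigma)=\sup\{\varepsilon\in{\mathbb Q}_{\geq 0}\mid
\Sigma+\varepsilon K_X\mbox{ is pseudoeffective}\},\qquad
c_{\rm virt}(\Sigma)=\inf_{\widetilde X\to X}c(\widetilde\Sigma).
$$
Here $\widetilde X\to X$ runs through the birational morphisms from smooth
projective varieties, and $\widetilde\Sigma$ is the strict transform.

\medskip
{\bf Definition 1} ([11]). We call $X$ {\it birationally superrigid} if
$c_{\rm virt}(\Sigma)=c(\Sigma)$ for all movable systems $\Sigma$ on $X$.

\subsection{The main result}

A {\it prime divisor over} a smooth variety $X$ is a prime divisor $E$ on
a smooth variety $X'$ with a birational morphism $\varphi\colon X'\to X$,
not necessarily proper. Its discrepancy $a(E)=a(E,X)\geq 0$ is the order of
the Jacobian of $\varphi$ along $E$. For an effective divisor $D$ on $X$
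let $\nu_E(D)$ be the multiplicity of $E$ in $\varphi^*D$, and for a linear
system $\Lambda$ put $\nu_E(\Lambda)=\min_{D\in\Lambda}\nu_E(D)$.

\medskip
{\bf Definition 2} ([11]). The conditions ($L$) and ($M$) on a primitive
Fano variety $F$ require that, for all $n\geq 1$ and all prime divisors
$E$ over $F$,
\begin{itemize}
\item[($L$)] $\nu_E(D)\leq n(a(E)+1)$ for every divisor $D\in|-nK_F|$;
\item[($M$)] $\nu_E(\Lambda)\leq n\,a(E)$ for every movable system
$\Lambda\subset|-nK_F|$.
\end{itemize}
In other words, the pairs $(F,\frac1nD)$ are log canonical and the pairs
$(F,\frac1n\Lambda)$ are canonical.

\medskip
{\bf Theorem 1.} {\it If each of the primitive Fano varieties
$F_1,\dots,F_K$ satisfies {\rm(}$L${\rm)} and {\rm(}$M${\rm)}, then
$V=F_1\times\dots\times F_K$ is birationally superrigid.}

\medskip
{\bf Remark 1.} For $k={\mathbb C}$ this is exactly the main result,
Theorem 1, of [11]. A separate result, Theorem 2 of [11], verifies the
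hypotheses for general complex hypersurfaces of degree $M\geq 6$ in
${\mathbb P}^M$ and general double spaces of index 1. It is neither used
nor reproved here.

\subsection{The plan of the proof and of the paper}

Let $H_i$ be the pull back of $-K_{F_i}$ to $V$. By the seesaw principle
the $H_i$ form a basis of $\Pic V$, and $-K_V=H_1+\dots+H_K$. The class
$\sum x_iH_i$ is pseudoeffective if and only if all $x_i\geq 0$ (restrict
an effective divisor to a general copy of $F_i$). Take a movable system
$$
\Sigma\subset|n_1H_1+\dots+n_KH_K|
$$
and number the factors so that $n_1\leq\dots\leq n_K$. Then
$0\leq c_{\rm virt}(\Sigma)\leq c(\Sigma)=n_1$. So we may assume that
$n_1\geq 1$, and we have to show that
$K_{\widetilde V}+\frac{1}{n_1}\widetilde\Sigma$ is pseudoeffective for
every $\widetilde V\to V$.

Put $S_j=F_{j+1}\times\dots\times F_K$, so that $S_0=V$,
$S_{j-1}=F_j\times S_j$ and $S_K$ is a point. Starting from
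$\Sigma_0=\Sigma$, define the {\it system of slices} $\Sigma_j$ on $S_j$ to
be spanned by the sections
$$
f(z,\cdot),\qquad\mbox{where $z\in F_j$ and $f$ is a section belonging to
$\Sigma_{j-1}$.}
$$
Since $F_j\times\Bs\Sigma_j\subset\Bs\Sigma_{j-1}$, all these systems are
movable. We keep the notation $\Sigma_j$ for their pull backs under the
projections. In $\Pic V$ we have $\Sigma_{j-1}-\Sigma_j=n_jH_j$ and
$\Sigma_K=0$, whence
\begin{equation}\label{class}
-K_V=\sum_{j=1}^K\frac{\Sigma_{j-1}-\Sigma_j}{n_j}.
\end{equation}
The point of the proof is that the same expression bounds discrepancies.

\medskip
{\bf Proposition 1.} {\it Let $E$ be a prime divisor over $V$ and
$b_j=\nu_E(\Sigma_j)$. If $b_0>0$, then}
\begin{equation}\label{main}
a(E)\geq\sum_{j=1}^K\frac{b_{j-1}-b_j}{n_j}.
\end{equation}

Theorem 1 follows from (\ref{class}) and (\ref{main}) by summation by
parts. To prove (\ref{main}), we read $a(E)+1$ as a codimension in a space
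of jets.

Fix $m\geq 2$ and put $R=k[t]/(t^m)$. A {\it jet} on a smooth variety $X$
is a morphism $\gamma\colon\operatorname{Spec}R\to X$. In local (\'etale)
coordinates $x_i$ it is given by its {\it origin} $\gamma(0)\in X$ and by
the coefficients of $t,\dots,t^{m-1}$ in $x_i(\gamma)\in R$, which are
arbitrary. Thus jets form a smooth variety $JX$ of dimension $m\dim X$,
and $J(X\times Y)=JX\times JY$. The codimension of a set of jets is always
taken in the whole jet space, and is $+\infty$ for the empty set.

If $D$ is an effective divisor with local equation $f$, then
$\ord_\gamma D$ is the largest $e\leq m$ such that $t^e$ divides
$f(\gamma)$. For a linear system we take the minimum over its divisors, or
equivalently over a basis. For an irreducible locally closed set
$Z\subset JX$, the symbol $\ord_Z$ means the order at a general jet of $Z$.

\medskip
{\bf Proposition 2.} {\it {\rm(i)} Let $E$ be a prime divisor over $X$ with
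$a(E)<m$. There is an irreducible closed set $Z\subset JX$ such that
$$
\codim Z\leq a(E)+1\quad\mbox{and}\quad\ord_ZD=\min\{m,\nu_E(D)\}
$$
for all effective divisors $D$.

{\rm(ii)} Let $Z\subset JX$ be irreducible and locally closed, with
$\codim Z<m$, and suppose that the origins of its jets are not dense in
$X$. There are a prime divisor $E$ over $X$ and an integer $q\geq 1$ such
that
$$
\codim Z\geq q(a(E)+1)\quad\mbox{and}\quad\ord_ZD=\min\{m,q\,\nu_E(D)\}
$$
for all effective divisors $D$.}

\medskip
Taking minima, one gets the same formulas for linear systems. Section 1
contains the proofs of Proposition 1 and Theorem 1. Proposition 2 is known
[6,16]; we prove it from scratch in Section 2.

\subsection{Remarks}

(i) The proof in [11] goes by contradiction and induction on $K$. The base
of $V\to S_1$ is blown up, with the help of Hironaka's theorem, until the
centre of each exceptional divisor covers at least a divisor on it. The
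new model is compared with $\widetilde V$ on a common resolution. This
leads to two cases, one excluded on the base and the other on a fibre. The
second case needs inversion of adjunction, derived from the connectedness
principle of Shokurov and Koll\'ar [9,15], and so from Kawamata--Viehweg
vanishing.

Here the base is never modified and none of these theorems is invoked. The
tools are the theorem on the dimension of fibres, Krull's principal ideal
theorem and the diagonal form of a matrix over $R$. The part played by
inversion of adjunction is taken over by the substitution
$t\mapsto\lambda t$.

(ii) We get a little more than is stated in [11]. The characteristic is
arbitrary, and the class $K_{\widetilde V}+\frac{1}{n_1}\widetilde\Sigma$
is represented by an explicit effective ${\mathbb Q}$-divisor, see
(\ref{adjoint}) below.

\subsection{Historical remarks}

The use of the condition ($M$) goes back to Iskovskikh and Manin [8].
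Theorem 1 is due to Pukhlikov [11]; see also [12, Chapter 7] for his
method. Cheltsov [2] carried the argument over to singular and
birationally rigid factors, and Pukhlikov [13,14] to fibre spaces. These
extensions again rest on inversion of adjunction. We keep two ideas of
[11]: restricting $\Sigma$ to the slices $\{z\}\times S_1$, and using ($M$)
on general fibres and ($L$) on special ones. A related statement is the
formula for the global log canonical threshold of a product [1,3].

The description of log canonical pairs by dimensions of jet schemes is due
to Musta\c t\u a [10]. He also used the rescaling of jets to prove
semicontinuity of log canonical thresholds, and Ein, Musta\c t\u a and
Yasuda [7] proved inversion of adjunction by means of jets. Our Lemma 1 is
a variant of this rescaling argument. Proposition 2 is a version for finite
jets of the correspondence of Ein, Lazarsfeld and Musta\c t\u a [6]. The
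proof of its part (i) is the infinitesimal step of the change of variables
formula of Kontsevich and Denef--Loeser [5]. The proof of part (ii) follows
Zhu [16], who removed resolution of singularities from this theory. Arc
spaces were applied to birational rigidity of hypersurfaces by
de Fernex [4].

What is new here, as far as we know, is the inequality (\ref{main}), its
proof by counting conditions factor by factor, and the formula
(\ref{adjoint}).

\section{Counting jets on a direct product}

This section derives Theorem 1 from Proposition 2.

\subsection{The count on one factor}

Let $F$ be a primitive Fano variety satisfying ($L$) and ($M$), and let
$n\geq 1$ and $1\leq d<m$. Consider the following equations for a jet
$\gamma\in JF$:
\begin{equation}\label{eq}
\sum_{i=0}^{d-1}t^i g_{\alpha,i}(\gamma)\equiv 0\pmod{t^d},
\qquad\alpha=1,\dots,N.
\end{equation}
Here $g_{\alpha,i}\in H^0(F,-nK_F)$ are evaluated in any trivialization near
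$\gamma(0)$. Assume that the leading coefficients $g_{\alpha,0}$ are not all
zero, and let $\Lambda\subset|-nK_F|$ be the system they span.

\medskip
{\bf Lemma 1.} {\it The set of solutions of {\rm(\ref{eq})} has codimension
at least $d/n$. If $\Lambda$ is movable, it has codimension at least
$d/n+1$.}

\medskip
{\bf Proof.} Let $Y$ be an irreducible component of the set of solutions,
and let $Y^*$ be the closure of the image of the morphism
$$
Y\times{\mathbb A}^1\to JF\times{\mathbb A}^1,\qquad
(\gamma(t),\lambda)\mapsto(\gamma(\lambda t),\lambda).
$$
The morphism is injective for $\lambda\neq 0$, so $Y^*$ is irreducible of
dimension $\dim Y+1$. Substituting $\lambda t$ for $t$ in (\ref{eq}), we see
that all points $(\gamma,\lambda)$ of the image, and hence of $Y^*$, satisfy
$$
\sum_{i=0}^{d-1}(\lambda t)^ig_{\alpha,i}(\gamma)\equiv 0\pmod{t^d}.
$$
The set $Y^*\cap\{\lambda=0\}$ is non-empty, as it contains the image of
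$Y\times\{0\}$. Let $Z\subset JF$ be one of its components. By Krull's
theorem $\dim Z=\dim Y$, and the last congruences give
$\ord_Z\Lambda\geq d$. In particular, the origins of the jets of $Z$ lie in
$\Bs\Lambda$.

If $\codim Z\geq m$, we are done, since $m\geq d+1$. Otherwise
Proposition 2(ii) provides $E$ and $q\geq 1$ with
$$
\codim Z\geq q\,a(E)+q,\qquad q\,\nu_E(\Lambda)\geq d.
$$
By ($L$) we have $q\,a(E)+q\geq d/n$. If $\Lambda$ is movable, ($M$) gives
$q\,a(E)\geq d/n$. Q.E.D.

\subsection{The count on the product}

{\bf Proof of Proposition 1.} Choose $m$ greater than $a(E)$ and all the
$b_j$. Consider the locally closed sets
$$
Z_j=\{\beta\in JS_j\mid \ord_\beta\Sigma_i=b_i\ \mbox{ for }i=j,\dots,K\}.
$$
By Proposition 2(i),
\begin{equation}\label{upper}
\codim Z_0\leq a(E)+1.
\end{equation}
We bound this codimension from below by looking at the fibres of the
projections $Z_{j-1}\to Z_j$, which are subsets of $JF_j$.

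Fix $\beta\in Z_j$, and let $f_1,\dots,f_N$ be sections spanning
$\Sigma_{j-1}$. Substituting $\beta$ for the second argument, we get
elements $f_\alpha(\cdot,\beta)\in H^0(F_j,-n_jK_{F_j})\otimes R$. Their
values at the points $z\in F_j$ are the values on $\beta$ of the slices
$f_\alpha(z,\cdot)$, which span $\Sigma_j$. Hence the highest power of $t$
dividing all these elements is $t^{b_j}$:
$$
f_\alpha(\cdot,\beta)=t^{b_j}(g_{\alpha,0}+t\,g_{\alpha,1}+\dots),
\qquad\mbox{not all $g_{\alpha,0}$ are zero.}
$$
Put $d=b_{j-1}-b_j$. If $d\geq 1$, every $\gamma$ with
$(\gamma,\beta)\in Z_{j-1}$ solves (\ref{eq}), so by Lemma 1 the fibre over
$\beta$ has codimension at least $d/n_j$. For $d\leq 0$ this bound is
trivial. Therefore
\begin{equation}\label{step}
\codim Z_{j-1}\geq\codim Z_j+\frac{b_{j-1}-b_j}{n_j}.
\end{equation}

Now let $l$ be the largest index with $b_{l-1}>0$. Since $b_0>0$ and
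$b_K=0$, we have $1\leq l\leq K$ and $b_l=\dots=b_K=0$. We claim that one
more condition is gained at this step:
\begin{equation}\label{first}
\codim Z_{l-1}\geq 1+\frac{b_{l-1}}{n_l}.
\end{equation}
Indeed, $\Bs\Sigma_{l-1}$ has codimension at least 2. So there is a proper
closed subset $T\subset S_l$ such that $\Sigma_{l-1}$ restricts to a movable
system on $F_l\times\{s\}$ for all $s\notin T$. As $b_l=0$, the leading
coefficients for $\beta\in Z_l$ are simply
$g_{\alpha,0}=f_\alpha(\cdot,\beta(0))$. If $\beta(0)\notin T$, they span a
movable system, and by Lemma 1 the fibre over $\beta$ has codimension at
least $b_{l-1}/n_l+1$. The jets $\beta$ with $\beta(0)\in T$ themselves form
a set of codimension at least 1, and the fibres over them have codimension
at least $b_{l-1}/n_l$. This proves (\ref{first}).

Combining (\ref{first}) with (\ref{step}) for $j=1,\dots,l-1$, we obtain
$$
\codim Z_0\geq 1+\sum_{j=1}^K\frac{b_{j-1}-b_j}{n_j}.
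$$
Together with (\ref{upper}) this is (\ref{main}). Q.E.D.

\subsection{The adjoint class}

{\bf Proof of Theorem 1.} Put $\delta_j=\frac{1}{n_j}-\frac{1}{n_{j+1}}$ for
$1\leq j\leq K-1$. By our numbering of the factors, $\delta_j\geq 0$. After
summation by parts, (\ref{class}) and (\ref{main}) read
$$
K_V+\frac{1}{n_1}\Sigma=\sum_{j=1}^{K-1}\delta_j\Sigma_j,\qquad
\mu(E):=a(E)-\frac{\nu_E(\Sigma)}{n_1}
+\sum_{j=1}^{K-1}\delta_j\,\nu_E(\Sigma_j)\geq 0.
$$
The inequality obviously holds for $\nu_E(\Sigma)=0$ as well.

Let $\varphi\colon\widetilde V\to V$ be a birational morphism from a smooth
projective variety, and let $E$ run through its exceptional prime divisors.
We have $K_{\widetilde V}=\varphi^*K_V+\sum a(E)E$, and the strict
transforms have the classes
$\widetilde\Sigma_j=\varphi^*\Sigma_j-\sum\nu_E(\Sigma_j)E$. Hence in
$\Pic\widetilde V\otimes{\mathbb Q}$
\begin{equation}\label{adjoint}
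K_{\widetilde V}+\frac{1}{n_1}\widetilde\Sigma
=\sum_{j=1}^{K-1}\delta_j\widetilde\Sigma_j+\sum_E\mu(E)E.
\end{equation}
The right-hand side is effective, so $c(\widetilde\Sigma)\geq n_1$. As
$\varphi$ is arbitrary, $c_{\rm virt}(\Sigma)=n_1=c(\Sigma)$. Q.E.D.

\section{Jets and discrepancies}

It remains to prove Proposition 2.

\subsection{From a divisor to a set of jets}

Let $E\subset X'$ and $\varphi\colon X'\to X$ be as in Sec.~0.3. The jets
with origin on $E$ form an irreducible divisor $C\subset JX'$. A general
one is transversal to $E$ at a general point, so
$\ord_CD'=\min\{m,\operatorname{mult}_ED'\}$ for every effective divisor
$D'$ on $X'$. Let $Z$ be the closure of the image of $C$ in $JX$. Taking
$D'=\varphi^*D$, we get the formula for $\ord_ZD$.

The tangent space to $JX'$ at $\gamma$ is the free $R$-module
$\gamma^*T_{X'}$, and the differential of $JX'\to JX$ is given by the
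Jacobian matrix of $\varphi$ evaluated on $\gamma$. For a general
$\gamma\in C$ its determinant has order $a(E)<m$. Elementary
transformations over $R$ bring the matrix to diagonal form with entries
$t^{e_i}$, where $\sum e_i=a(E)$, so its kernel has dimension $a(E)$ over
$k$. Thus a general fibre of $C\to Z$ has dimension at most $a(E)$, and
$\codim Z\leq a(E)+1$. Part (i) is proved.

\subsection{From a set of jets to a divisor}

We prove (ii) by induction on $\codim Z$, for all smooth $X$ at once. Let
$B\subset X$ be the closure of the set of origins of the jets of $Z$, and
let $r\geq 1$ be its codimension in $X$. We may replace $X$ by a
neighbourhood of a general point of $B$, and $Z$ by a dense open subset. So
assume that $B=\{x_1=\dots=x_r=0\}$ in local coordinates, that each $x_i$
has constant order on $Z$, and that the order $e\geq 1$ of $x_1$ is the
smallest among those of $x_1,\dots,x_r$. Divisibility of
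$x_1(\gamma),\dots,x_r(\gamma)$ by $t^e$ defines a set of codimension $re$,
so that
$$
re\leq\codim Z<m.
$$

If $r=1$, take $E=B$ and $q=e$. Indeed, $a(B)=0$, and near a general point
of $B$ a divisor $D$ has the equation $x_1^{\nu_B(D)}=0$. This covers the
base of the induction, $\codim Z=1$.

Let $r\geq 2$. Consider the chart
$$
X'=\{x_i=x_1y_i,\ i=2,\dots,r\}\subset X\times{\mathbb A}^{r-1}
$$
of the blow up of $B$, with the projection $\sigma\colon X'\to X$ and the
exceptional divisor $G=\{x_1=0\}$. To lift a jet $\gamma\in Z$ to $X'$ means
to solve the $r-1$ equations $x_1(\gamma)y_i=x_i(\gamma)$ in $R$. The
solutions of each of them form an affine space of dimension $e$. Hence the
preimage of $Z$ in $JX'$ has a component $Z'$ dominating $Z$ with
$$
\codim Z'=\codim Z-(r-1)e,\qquad \ord_{Z'}G=e.
$$
The origins of its jets lie on $G$, so the induction hypothesis applies to
$Z'$ and gives $E$ and $q$. For every effective divisor $D$ on $X$,
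$$
\ord_ZD=\ord_{Z'}\sigma^*D=\min\{m,q\,\nu_E(D)\}.
$$
Since $\ord_{Z'}G=e<m$, we also have $e=q\,\nu_E(G)$. Finally,
$K_{X'}=\sigma^*K_X+(r-1)G$, and therefore
$$
\codim Z\geq q\,(a(E,X')+1)+(r-1)\,q\,\nu_E(G)=q\,(a(E,X)+1).
$$
This proves (ii). Q.E.D.

{\small
\section*{References}

\begin{enumerate}
\item Ambro F., Variation of log canonical thresholds in linear systems,
arXiv:1411.2770.

\item Cheltsov I., Fano varieties with many selfmaps, Adv. Math. {\bf 217}
(2008), 97--124; arXiv:math/0611881.

\item Cheltsov I. and Shramov C., Log canonical thresholds of smooth Fano
threefolds, Russian Math. Surveys {\bf 63} (2008), 859--958.

\item de Fernex T., Birationally rigid hypersurfaces, Invent. Math.
{\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.

\item Denef J. and Loeser F., Germs of arcs on singular algebraic varieties
and motivic integration, Invent. Math. {\bf 135} (1999), 201--232.

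\item Ein L., Lazarsfeld R. and Musta\c t\u a M., Contact loci in arc
spaces, Compositio Math. {\bf 140} (2004), 1229--1244.

\item Ein L., Musta\c t\u a M. and Yasuda T., Jet schemes, log discrepancies
and inversion of adjunction, Invent. Math. {\bf 153} (2003), 519--535.

\item Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971),
140--166.

\item Koll\'ar J. et al., Flips and Abundance for Algebraic Threefolds,
Ast\'erisque {\bf 211} (1992).

\item Musta\c t\u a M., Singularities of pairs via jet schemes, J. Amer.
Math. Soc. {\bf 15} (2002), 599--615.

\item Pukhlikov A.V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005), 1225--1255; arXiv:math/0405011.

\item Pukhlikov A.V., Birationally Rigid Varieties, Math. Surveys and
Monographs {\bf 190}, Amer. Math. Soc., 2013.

\item Pukhlikov A.V., Birationally rigid Fano fibre spaces. II,
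arXiv:1407.0687.

\item Pukhlikov A.V., Birationally rigid Fano-Mori fibre spaces,
arXiv:2305.16219.

\item Shokurov V.V., 3-fold log flips, Izvestiya: Mathematics {\bf 40}
(1993), no.~1.

\item Zhu Z., Log canonical thresholds in positive characteristic,
arXiv:1308.5445.
\end{enumerate}
}

\end{document}
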